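\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{A Short Proof of the Capacity Theorem for the Finite State MAC with Cooperative Encoders and Delayed CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the two-user multiple access channel (MAC) whose state is a finite Markov chain, known to the receiver and reported to each transmitter after a fixed delay. Goldfeld, Permuter and Zaidel found its capacity region when the transmitters confer over rate-limited links. They first proved a coding theorem for a common message and then reduced one problem to the other. We give a direct proof of both theorems at once. The four rate constraints are attached to four functions of the messages. The converse bounds the entropy that remains when one of these functions is revealed, and the achievability proof counts the wrong messages that agree with the true one on it. No typical sequences and no intermediate coding theorem are used. The proof is self-contained. It includes convexity and a cardinality bound that is linear, rather than cubic, in the number of states.
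\end{abstract}

\section{Introduction}

A wireless transmitter usually learns the state of its channel from the receiver, so its channel state information (CSI) is out of date by the time it is used. Transmitters that share a receiver may also be connected by links over which they can coordinate. The finite state Markov multiple access channel (FSM-MAC) with partially cooperative encoders and delayed CSI models both effects. Two encoders confer before the block begins, each then observes the state with its own delay, and the decoder observes the entire state sequence.

Conferencing was introduced by Willems \cite{Willems} for the MAC without states. He turned parts of the private messages into a common message and invoked the coding theorem of Slepian and Wolf \cite{SW}. Later work treated conferencing for compound channels \cite{Wiese} and for states known noncausally \cite{PSS}.

Coding with causal CSI goes back to Shannon \cite{Shannon}. Viswanathan \cite{Viswanathan} solved the single-user Markov channel with delayed CSI, and more general side information was studied by Caire and Shamai \cite{CS} and, for the MAC, by Das and Narayan \cite{DN}. Basher, Shirazi and Permuter \cite{BSP} obtained a single-letter region for the FSM-MAC with unequal delays and no cooperation. Goldfeld, Permuter and Zaidel then settled the cases of a common message \cite[Theorem 1]{GPZ} and of conferencing \cite[Theorem 2]{GPZ}. We know of no later proof of these two results. The argument of \cite{GPZ} consists of two converses, a verification of three Markov relations, a strong typicality analysis of eight error events, and Willems's reduction.

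Here we work directly with the variable $T$ formed by the common message and the conference transcript. If $M_1$ and $M_2$ are the private messages, the four rate constraints correspond to revealing $(T,M_2)$, $(T,M_1)$, $T$, or nothing. One chain of inequalities gives all four converse bounds, and one product-event observation gives the form of the input distribution. For achievability, wrong messages are sorted by the same four functions. Their numbers already contain the link capacities, so no reduction between models is needed. A single application of Markov's inequality to the likelihood replaces the typicality analysis.

Our contribution is this shorter route, and the individual tools are known. The product structure of a transcript and the partition of messages into cells are due to Willems \cite{Willems}. The auxiliary variable and the state-indexed codebook are essentially those of \cite{GPZ}, which builds on \cite{BSP} and \cite{Shannon}. Superposition coding with maximum likelihood decoding appears in \cite{SW}. Sorting competitors by their agreement with a common part appears in \cite{CES}, and cooperation through a bin index is the theme of \cite{KOP}. Our error estimate is the random coding union bound \cite{PPV}, relaxed by Markov's inequality as in \cite{MG}.

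Section \ref{sec:model} defines a model that contains both settings of \cite{GPZ}. Section \ref{sec:main} states and proves its capacity theorem, and Section \ref{sec:summary} concludes. The Appendix proves the cardinality bound and convexity.

\section{Channel Model and Notation}\label{sec:model}

All alphabets are finite and logarithms are to base 2. We write $s^j=(s_1,\ldots,s_j)$, which is empty if $j\le0$. Boldface denotes a pair of channel inputs, so $\bX=(X_1,X_2)$ and, at time $i$, $\bX_i=(X_{1,i},X_{2,i})$.

The state process $\{S_i\}$ is a stationary, irreducible and aperiodic Markov chain on $\mathcal S$. Its stationary distribution is $\pi$ and its $d$-step transition probabilities are $\mathrm K^d(s'|s)$, with $\mathrm K^0$ the identity. It is independent of the message triplet $M=(M_0,M_1,M_2)$. Given $(M,S^n)$, the outputs $Y_1,\ldots,Y_n$ are independent and $Y_i\sim W(\cdot|\bX_i,S_i)$. The delays $d_1\ge d_2\ge0$ and the link capacities $C_{12},C_{21}\ge0$ are fixed.

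\begin{definition}[Code Description]
A code of length $n$ and rates $(R_0,R_1,R_2)$ has the following parts.
\begin{enumerate}
\item Independent messages $M_j$, uniform on $\{1,\ldots,\lceil2^{nR_j}\rceil\}$, for $j=0,1,2$.
\item A conference of any finite number $\ell$ of rounds. In round $l$ the encoders exchange
\begin{equation}\label{eq:conf}
V_{1,l}=h_{1,l}(M_0,M_1,V_2^{l-1}),\qquad V_{2,l}=h_{2,l}(M_0,M_2,V_1^{l-1}),
\end{equation}
where $\sum_l\log|\mathcal V_{1,l}|\le nC_{12}$ and $\sum_l\log|\mathcal V_{2,l}|\le nC_{21}$. Afterwards both know $T=(M_0,V_1^\ell,V_2^\ell)$.
\item Encoding functions $X_{j,i}=f_{j,i}(T,M_j,S^{i-d_j})$, for $j=1,2$ and $1\le i\le n$.
\item A decoding function $\psi$, with error probability $P_e^{(n)}=\mathbb P[\psi(Y^n,S^n)\ne M]$.
\end{enumerate}
\end{definition}

Rates are \emph{achievable} if some sequence of such codes has $P_e^{(n)}\to0$. The closure of the achievable set is the \emph{capacity region}. The common message model of \cite{GPZ} is the case $C_{12}=C_{21}=0$, and its conferencing model is the case $R_0=0$.

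A distribution $P$ of $(\tilde S_1,\tilde S_2,S,U,X_1,X_2,Y)$, with $U$ on any finite set, is \emph{admissible} if it has the form
\begin{equation}\label{eq:adm}
\pi(a)\,\mathrm K^{d_1-d_2}(b|a)\,\mathrm K^{d_2}(s|b)\;P(u|a)\,P(x_1|u,a)\,P(x_2|u,a,b)\;W(y|\bx,s),
\end{equation}
where $a$ and $b$ are the values of $\tilde S_1$ and $\tilde S_2$. We put $Z=(S,\tilde S_1,\tilde S_2)$. For $i>d_1$, the triplet $Z_i=(S_i,S_{i-d_1},S_{i-d_2})$ is distributed as $Z$.

\section{The Capacity Region of the FSM-MAC with a Common Message, Partially Cooperative Encoders and Delayed Transmitter CSI}\label{sec:main}

\begin{theorem}\label{thm:main}
The capacity region is the union $\mathcal R$, over all admissible $P$, of the sets of $(R_0,R_1,R_2)\in\mathbb R_+^3$ with
\begin{subequations}\label{eq:region}
\begin{align}
R_1&\le I(X_1;Y|X_2,U,S,\tilde S_1,\tilde S_2)+C_{12},\\
R_2&\le I(X_2;Y|X_1,U,S,\tilde S_1,\tilde S_2)+C_{21},\\
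R_1+R_2&\le I(X_1,X_2;Y|U,S,\tilde S_1,\tilde S_2)+C_{12}+C_{21},\\
R_0+R_1+R_2&\le I(X_1,X_2;Y|S,\tilde S_1,\tilde S_2).
\end{align}
\end{subequations}
Without a common message, the capacity region is the section $R_0=0$ of $\mathcal R$. The set $\mathcal R$ is convex, and it suffices to take $|\mathcal U|\le|\mathcal X_1||\mathcal X_2||\mathcal S|+2$.
\end{theorem}

This contains Theorems 1 and 2 of \cite{GPZ}, whose cardinality bound is $|\mathcal X_1||\mathcal X_2||\mathcal S|^3+2$. The last sentence of the theorem does not involve codes. It is covered by the following lemma, proved in the Appendix.

\begin{lemma}\label{lem:geom}
The union $\mathcal R$ is unchanged by the restriction $|\mathcal U|\le|\mathcal X_1||\mathcal X_2||\mathcal S|+2$, and it is convex. It contains every point of $\mathbb R_+^3$ that, for each $\epsilon>0$, satisfies \eqref{eq:region} to within $\epsilon$ for some admissible $P$. In particular, it is closed.
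\end{lemma}

\noindent\emph{Proof of Theorem \ref{thm:main}:} To the $k$th constraint we attach a net rate $\rho_k$, a function $G_k$ of the messages, and its single-letter counterpart $D_k$:
\[
\begin{array}{c|c|c|c}
k&\rho_k&G_k&D_k\\\hline
1&R_1-C_{12}&(T,M_2)&(U,X_2)\\
2&R_2-C_{21}&(T,M_1)&(U,X_1)\\
3&\rho_1+\rho_2&T&U\\
4&R_0+R_1+R_2&\text{constant}&\text{constant}
\end{array}
\]
In this notation \eqref{eq:region} reads
\begin{equation}\label{eq:short}
\rho_k\le I_k(P)\triangleq I(\bX;Y|D_k,Z)=H(Y|D_k,Z)-H(Y|\bX,S),\qquad k=1,\ldots,4.
\end{equation}

\subsection{Converse}

Take a code of length $n>d_1$, and let $Q$ be uniform on $\{d_1+1,\ldots,n\}$ and independent of everything else. Let $P$ be the joint distribution of
\[
U=(Q,T,S^{Q-d_1}),\qquad (Z,\bX,Y)=(Z_Q,\bX_Q,Y_Q).
\]

We first check that $P$ is admissible. By induction on the rounds in \eqref{eq:conf}, $T$ equals $t=(m_0,v_1^\ell,v_2^\ell)$ exactly when $M_0=m_0$ and
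\[
h_{1,l}(m_0,M_1,v_2^{l-1})=v_{1,l},\qquad h_{2,l}(m_0,M_2,v_1^{l-1})=v_{2,l}\qquad\text{for all }l.
\]
Hence, for $u=(i,t,s^{i-d_1})$, the event $\{U=u\}$ places a separate condition on each of the independent variables $Q,M_0,M_1,M_2,S^n$. Given this event they remain independent, and from time $i-d_1$ onward the states form the Markov chain started at $a=s_{i-d_1}$. Moreover, $X_1$ is then a function of $M_1$ alone, and $X_2$ is a function of $(M_2,S^{i-d_2})$. Therefore
\[
P(x_1,b,x_2,s|u)=P(x_1|u)\,\mathrm K^{d_1-d_2}(b|a)\,P(x_2|u,b)\,\mathrm K^{d_2}(s|b),
\]
where the last factor comes from the Markov property at time $i-d_2$. Since $u$ determines $a$, $\tilde S_1\sim\pi$, and $Y$ is produced by $W$, this gives \eqref{eq:adm}.

Next, we claim that
\begin{equation}\label{eq:residual}
H(M|G_k)\ge n\rho_k,\qquad k=1,\ldots,4.
\end{equation}
Encoder 2 computes $G_1$ from $(M_0,M_2,V_1^\ell)$, so $H(M|G_1)\ge H(M_1)-H(V_1^\ell)\ge n\rho_1$. The case $k=2$ is symmetric. Likewise $H(M|G_3)\ge H(M_1,M_2)-H(V_1^\ell,V_2^\ell)\ge n\rho_3$, and $H(M|G_4)=H(M)\ge n\rho_4$.

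If $P_e^{(n)}\to0$, Fano's inequality gives $H(M|Y^n,S^n)\le n\epsilon_n$ with $\epsilon_n\to0$. For every $k$,
\begin{align*}
n\rho_k-n\epsilon_n
&\stackrel{(a)}{\le}I(M;Y^n|G_k,S^n)
\stackrel{(b)}{\le}\sum_{i=1}^nI(M;Y_i|G_k,S^n)\\
&\le d_1\log|\mathcal Y|+n\,I(M;Y|G_k,S^n,Q)
\stackrel{(c)}{\le}d_1\log|\mathcal Y|+nI_k(P),
\end{align*}
where:\\
(a) uses \eqref{eq:residual} and the independence of $M$ and $S^n$;\\
(b) holds because the outputs are independent given $(M,S^n)$;\\
(c) holds because $(D_k,Z)$ is a function of $(G_k,S^n,Q)$, while $H(Y|M,S^n,Q)=H(Y|\bX,S)$.

Thus \eqref{eq:short} holds to within $\epsilon_n+(d_1/n)\log|\mathcal Y|$. By Lemma \ref{lem:geom}, the capacity region is contained in $\mathcal R$.

\subsection{Achievability}

Fix an admissible $P$, rates satisfying \eqref{eq:short}, and $\delta>0$. We use message sets of sizes $N_j=\lceil2^{n(R_j-\delta)}\rceil$, which correspond to the rates $\max\{R_j-\delta,0\}$. It suffices to achieve these rates for every $\delta$. A zero rate stays zero, so this also covers the model without a common message.

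\subsubsection{Conference}
Let $L_1=\lfloor2^{nC_{12}}\rfloor$ and $L_2=\lfloor2^{nC_{21}}\rfloor$. In a single round, Encoder $j$ announces $M_j\bmod L_j$.

\subsubsection{Codebook Generation}
For every $d_1<i\le n$, every value $t$ of $T$, all $m_1,m_2$ and all $a,b\in\mathcal S$, draw
\begin{align*}
u_i(t,a)&\sim P_{U|\tilde S_1}(\cdot|a),\\
x_{1,i}(t,m_1,a)&\sim P_{X_1|U,\tilde S_1}(\cdot|u_i(t,a),a),\\
x_{2,i}(t,m_2,a,b)&\sim P_{X_2|U,\tilde S_1,\tilde S_2}(\cdot|u_i(t,a),a,b),
\end{align*}
using fresh randomness for each draw.

\subsubsection{Encoding}
At times $i\le d_1$ the encoders send fixed symbols. At time $i>d_1$, Encoder $j$ sends the entry $x_{j,i}$ selected by $T$, $M_j$ and the delayed states $a=S_{i-d_1}$, $b=S_{i-d_2}$. Encoder 1 needs only $a$, and Encoder 2 knows both states because $d_1\ge d_2$. Write $\bX_i(m)$ for the input pair that the message triplet $m$ would produce. From now on, sums and products over $i$ run over $d_1<i\le n$.

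\subsubsection{Decoding Process}
The decoder knows $S^n$, and it outputs a triplet $m$ that maximizes
\[
\Lambda(m)=\prod_iW(Y_i|\bX_i(m),S_i).
\]

\subsubsection{Error Probability Analysis}
Suppose that $m$ is sent. The \emph{class} of a triplet $m'\ne m$ is the least $k$ with $G_k(m')=G_k(m)$. The number $\nu_k$ of triplets of class $k$ satisfies
\begin{equation}\label{eq:count}
\nu_k\le7\cdot2^{n(\rho_k-\delta)},\qquad k=1,\ldots,4.
\end{equation}
Indeed, in class $j\in\{1,2\}$ only $m_j$ changes, and it keeps its residue. Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, we get $\nu_j\le(N_j-1)/L_j\le2\cdot2^{n(\rho_j-\delta)}$. In class 3 both private messages change in this way, so $\nu_3=\nu_1\nu_2$. Finally, $\nu_4\le\prod_{j=0}^2(1+2^{n(R_j-\delta)})-1$, which expands into seven terms of size at most $2^{n(\rho_4-\delta)}$.

Let $(U_i,\bX_i)$ be the codebook entries selected by $m$ at time $i$, and form $D_{k,i}$ from them as in the table. Then $(Z_i,U_i,\bX_i,Y_i)\sim P$. Let $\mathcal F$ consist of $S^n$ and all these tuples.

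A triplet $m'$ of class $k$ shares the entries $D_{k,i}$ with $m$. Its other entries are separate draws, which have no influence on the outputs. By \eqref{eq:adm}, given $\mathcal F$, the pairs $\bX_i(m')$ are therefore independent with distributions $P_{\bX|D_k,Z}(\cdot|D_{k,i},Z_i)$. Averaging $W(Y_i|\cdot,S_i)$ over this distribution gives $P_{Y|D_k,Z}(Y_i|D_{k,i},Z_i)$. As $\Lambda(m)$ is determined by $\mathcal F$ and is almost surely positive, Markov's inequality yields
\begin{equation}\label{eq:markov}
\mathbb P\big[\Lambda(m')\ge\Lambda(m)\,\big|\,\mathcal F\big]\le\frac{\mathbb E[\Lambda(m')|\mathcal F]}{\Lambda(m)}=2^{-\sigma_k},
\qquad
\sigma_k\triangleq\sum_i\log\frac{W(Y_i|\bX_i,S_i)}{P_{Y|D_k,Z}(Y_i|D_{k,i},Z_i)}.
\end{equation}
By \eqref{eq:count}, \eqref{eq:markov} and the union bound, the error probability averaged over codebooks is at most
\begin{equation}\label{eq:final}
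\mathbb E\Big[\min\Big\{1,\;7\sum_{k=1}^42^{n(\rho_k-\delta)-\sigma_k}\Big\}\Big],
\end{equation}
a number that does not depend on $m$.

The summands of $\sigma_k$ are bounded and have mean $I_k(P)$. Given $S^n$ they are independent, and the conditional mean of the $i$th is a fixed function $\phi_k(Z_i)$. Distinct summands $i,i'$ thus have covariance $\mathrm{Cov}(\phi_k(Z_i),\phi_k(Z_{i'}))$. This depends only on $|i-i'|$ and vanishes as $|i-i'|\to\infty$, because $\mathrm K^d(\cdot|s)\to\pi$. Hence $\mathrm{Var}(\sigma_k)=o(n^2)$, and by Chebyshev's inequality $\sigma_k/n\to I_k(P)\ge\rho_k$ in probability. It follows that \eqref{eq:final} tends to zero. For each $n$ some codebook does at least as well as the average, and the theorem is proved.\hfill$\blacksquare$

\begin{remark}
The bounds \eqref{eq:residual} and \eqref{eq:count} are the only estimates that involve the link capacities. Both measure how many messages are left once $G_k$ is known, the first by entropy and the second by counting.
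\end{remark}

\begin{remark}
The net rates may be negative. If $R_1\le C_{12}$, for instance, classes 1 and 3 are empty for large $n$ and \eqref{eq:count} still holds. For this reason the truncated rates $\min\{R_1,C_{12}\}$ and $\min\{R_2,C_{21}\}$ of the usual reduction never appear. Constraints with $I_k(P)=0$ need no separate treatment either.
\end{remark}

\section{Summary and Concluding Remarks}\label{sec:summary}

We proved the common message and conferencing theorems of \cite{GPZ} with one converse and one random code, in a model that allows both kinds of cooperation together. Besides basic properties of entropy, the coding argument uses only the inequalities of Fano, Markov and Chebyshev and the convergence of a finite Markov chain to equilibrium. It covers interactive conferences, unequal delays and the initial symbols sent without CSI. The application to Gaussian channels in \cite{GPZ} is a separate result and was not considered here.

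\appendices
\section{Proof of Lemma \ref{lem:geom}}

\emph{Cardinality.} Let $r=|\mathcal X_1||\mathcal X_2||\mathcal S|+2$. We show that any admissible $P$ can be replaced by one with $\mathcal U=\{1,\ldots,r\}$ without decreasing any $I_k$. The argument is the usual support reduction \cite[Appendix C]{EK}, written as a linear program and applied to one value of $\tilde S_1$ at a time.

Fix $a\in\mathcal S$ and vary the vector $\lambda=P_{U|\tilde S_1}(\cdot|a)\ge0$, keeping everything else in \eqref{eq:adm} fixed. The quantities $I_1,I_2,I_3$ are conditioned on $(U,\tilde S_1)$, so they are affine in $\lambda$. The quantity $I_4$ depends on $\lambda$ only through the $r-2$ linear forms
\[
\sum_u\lambda(u)P(x_1|u,a)P(x_2|u,a,b),\qquad(x_1,x_2,b)\in\mathcal X_1\times\mathcal X_2\times\mathcal S.
\]
Hold these forms, $I_1$ and $I_2$ at their present values, which forces $\sum_u\lambda(u)=1$, and maximize $I_3$. This linear program is feasible and bounded and has $r$ equality constraints. It therefore has an optimal vertex with at most $r$ nonzero coordinates. Do this for each $a$ in turn. Then relabel the surviving letters by $1,\ldots,r$, separately for each $a$. Relabeling changes no $I_k$, because each is conditioned on $\tilde S_1$.

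\emph{Limits.} The admissible distributions with $\mathcal U=\{1,\ldots,r\}$ form a compact set, on which $\min_k(I_k(P)-\rho_k)$ is continuous and so attains its maximum. If \eqref{eq:short} can be met to within every $\epsilon>0$, the previous step shows that this maximum is nonnegative. The point then lies in $\mathcal R$.

\emph{Convexity.} Let $P'$ and $P''$ be admissible, with their auxiliary alphabets labeled so as to be disjoint. Then $\theta P'+(1-\theta)P''$ is admissible for $0\le\theta\le1$. In \eqref{eq:short}, $H(Y|D_k,Z)$ is concave in the joint distribution, and $H(Y|\bX,S)$ is linear because $W$ is fixed. Hence
\[
I_k\big(\theta P'+(1-\theta)P''\big)\ge\theta I_k(P')+(1-\theta)I_k(P'').
\]
Since each $\rho_k$ is affine in the rates, $\mathcal R$ is convex.\hfill$\blacksquare$

\begin{thebibliography}{15}

\bibitem{Willems} F. M. J. Willems, ``The discrete memoryless multiple access channel with partially cooperating encoders,'' \emph{IEEE Trans. Inf. Theory}, vol. 29, no. 3, 1983.

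\bibitem{SW} D. Slepian and J. K. Wolf, ``A coding theorem for multiple access channels with correlated sources,'' \emph{Bell Syst. Tech. J.}, vol. 52, no. 7, 1973.

\bibitem{Wiese} M. Wiese, H. Boche, I. Bjelakovi\'c, and V. Jungnickel, ``The compound multiple access channel with partially cooperating encoders,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5, 2011.

\bibitem{PSS} H. H. Permuter, S. Shamai, and A. Somekh-Baruch, ``Message and state cooperation in multiple access channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 10, 2011.

\bibitem{Shannon} C. E. Shannon, ``Channels with side information at the transmitter,'' \emph{IBM J. Res. Develop.}, vol. 2, no. 4, 1958.

\bibitem{Viswanathan} H. Viswanathan, ``Capacity of Markov channels with receiver CSI and delayed feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 2, 1999.

\bibitem{CS} G. Caire and S. Shamai, ``On the capacity of some channels with channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 6, 1999.

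\bibitem{DN} A. Das and P. Narayan, ``Capacities of time-varying multiple-access channels with side information,'' \emph{IEEE Trans. Inf. Theory}, vol. 48, no. 1, 2002.

\bibitem{BSP} U. Basher, A. Shirazi, and H. H. Permuter, ``Capacity region of finite state multiple-access channel with delayed state information at the transmitters,'' arXiv:1101.2389, 2011.

\bibitem{GPZ} Z. Goldfeld, H. H. Permuter, and B. M. Zaidel, ``The finite state MAC with cooperative encoders and delayed CSI,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 10, 2014; arXiv:1303.7083.

\bibitem{CES} T. M. Cover, A. El Gamal, and M. Salehi, ``Multiple access channels with arbitrarily correlated sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 26, no. 6, 1980.

\bibitem{KOP} R. Kolte, A. \"Ozg\"ur, and H. Permuter, ``Cooperative binning for semideterministic channels,'' arXiv:1508.05149, 2015.

\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 5, 2010.

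\bibitem{MG} A. Martinez and A. Guill\'en i F\`abregas, ``Saddlepoint approximation of random-coding bounds,'' in \emph{Proc. Information Theory and Applications Workshop}, 2011.

\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
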